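\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PSL}{PSL(2,\mathbb{R})}
\newcommand{\tPSL}{\widetilde{PSL}(2,\mathbb{R})}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Isosceles Triangles, Branched Covers and Double Twist Knots]
{Isosceles Triangles, Branched Covers\\ and Double Twist Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turner's theorem on the left-orderability of the
cyclic branched covers of the double twist knots $J(2k+1,2m)$. The required
representations are read off from an isosceles triangle in the hyperbolic
plane, and all five cases of the theorem follow from one inequality between
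angles. The sharpness statement, which previously relied on a theorem of Ba,
follows from one identity in the group of a threefold cover.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{left order} on a group is a strict total order that is preserved by
left multiplication. We call a 3-manifold \textit{left-orderable} when its
fundamental group is non-trivial and carries a left order. The L-space
conjecture predicts that, among irreducible rational homology spheres, these
are exactly the manifolds that are not Heegaard Floer L-spaces \cite{BGW13}.

The cyclic branched covers $\Sigma_n(K)$, $n\geq 2$, of a two-bridge knot $K$
are a standard test of this prediction. For some such knots no cover is
left-orderable \cite{DPT05}, while all but finitely many are if the signature
is non-zero \cite{Hu15,Go17}. For the double twist knots $J(2k+1,2m)$, Tran
found a range of left-orderable indices that depends on both $k$ and $m$
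\cite{Tr15}. Turner then obtained the following bounds, which do not depend on
$k$.

\begin{theorem}[Theorem 1.3 in \cite{Tu20}]\label{main}
Let $K=J(2k+1,2m)$ with $k\geq 1$. Each of the following conditions implies
that $\Sigma_n(K)$ is left-orderable:
\begin{enumerate}
\item $m\leq -3$ and $n\geq 3$;
\item $m=-2$ and $n\geq 4$;
\item $m=2$ and $n\geq 5$;
\item $m=3$ and $n\geq 4$;
\item $m\geq 4$ and $n\geq 3$.
\end{enumerate}
For $m$ as in $(1)$, $(2)$ or $(5)$, the condition on $n$ is also necessary.
\end{theorem}

This paper gives a simpler proof of Theorem \ref{main}, including its last
sentence. The five cases are instances of one criterion.

\begin{theorem}\label{angle}
Let $K=J(2k+1,2m)$ with $k\geq 1$, let $n\geq 3$, and put
\[
\theta=\frac{\pi}{2}-\frac{\pi}{n},\qquad
\delta=\arctan\left(\frac{\tan\theta}{2k+1}\right).
\]
If $|2m\theta-\delta|>\pi$, then $\Sigma_n(K)$ is left-orderable.
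\end{theorem}

\subsection{Representations and earlier work}

Like Hu, Tran and Turner, we use the intermediate value theorem to find a
$\PSL$ representation of the knot group in which a meridian has order $n$.
The difference is in how the representation is built. The proof in \cite{Tu20}
starts from Riley's description of the complex representations \cite{Ril84}
and the matrix formulas of Morifuji and Tran \cite{MT14}. It locates a root of
the Riley polynomial through a sign analysis of nested Chebyshev polynomials,
and then passes to a real representation by a result of Khoi \cite{Kh03}.
Turner treats a second family of knots in the same way, and Meyer and Tran
enlarge that family \cite{MT20}; we do not consider those knots. Dunfield and
Rasmussen obtain real representations for far more general knots, by
constructing an $SL(2,\mathbb{R})$ Casson--Lin invariant \cite{DR22}.

We need none of these tools. We write the two meridional generators as $TR$
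and $T^{-1}R$, where $T$ is a translation along the base of an isosceles
triangle and $R$ is a rotation about one end of the base. The long word in the
knot relation then becomes a rotation about the apex, and the relation reduces
to a linear condition on two angles. The general idea of studying knot groups
through rotations of a plane of constant curvature, with a Euclidean limit, is
not new; see \cite{FK91,DR22}.

For the necessity statement in case (2), Turner quotes Ba's theorem that
$\Sigma_3(K)$ is not left-orderable for any two-bridge knot of genus two
\cite{Ba19}. We prove the required case directly. As in \cite{DPT05,Ba19}, we
examine the signs of cyclically permuted generators. The symmetries of the
knot group leave only one pattern of signs to exclude.

\subsection{Outline}
Section \ref{reps} recalls how representations give left orders, and Section
\ref{plane} lists the plane geometry we use. Section \ref{construction} builds
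a representation from a triangle. Section \ref{finding} finds the right
triangle, proving Theorem \ref{angle} and the five cases of Theorem
\ref{main}. Section \ref{sharp} proves necessity.

\subsection{Conventions}
Throughout, $K=J(2k+1,2m)$ is the two-bridge knot whose two twist regions have
$2k+1$ and $2m$ signed half twists, with signs as in \cite{HS04,Tu20}. We
assume $k\geq 1$ and $m\neq 0$, and write $N=2k+1$. By Hoste and Shanahan
\cite{HS04}, the knot group is
\begin{equation}\label{pres}
G=\langle a,b\mid w^ma=bw^m\rangle,\qquad w=(ba^{-1})^k\,ba\,(b^{-1}a)^k,
\end{equation}
where $a$ and $b$ are meridians. Let $e\colon G\to\Z$ send $a$ and $b$ to $1$.
Then
\begin{equation}\label{cover}
\pi_1(\Sigma_n(K))=e^{-1}(n\Z)/\langle\!\langle a^n\rangle\!\rangle,
\end{equation}
where $\langle\!\langle a^n\rangle\!\rangle$ is the normal closure of $a^n$ in
$G$. We identify $\PSL$ with the group of orientation-preserving isometries of
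the hyperbolic plane, and compose maps from right to left.

\section{Representations and Left Orders}\label{reps}

Boyer, Rolfsen and Wiest showed that a compact, connected, orientable,
irreducible 3-manifold is left-orderable if its group has a non-trivial
homomorphism to a group with a left order \cite[Theorem 1.1]{BRW05}. Cyclic
branched covers of prime knots are irreducible \cite{Pl84}, and two-bridge
knots are prime, so this applies to $\Sigma_n(K)$. The following consequence
is due to Hu, and in essence to Boyer, Gordon and Watson
\cite[Theorem 6]{BGW13}. We include its short proof.

\begin{proposition}[cf.\ Theorem 3.1 in \cite{Hu15}]\label{criterion}
If $\rho\colon G\to\PSL$ is a representation with $\rho(a)^n=1$ and
$\rho(a)\neq\rho(b)$, then $\Sigma_n(K)$ is left-orderable.
\end{proposition}

\begin{proof}
The universal cover $\tPSL$ is a central extension of $\PSL$. It has a left
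order, since it acts faithfully on $\mathbb{R}$ by increasing homeomorphisms.
Choose lifts $\tilde a$ of $\rho(a)$ and $v$ of $\rho(w^m)$, and lift
$\rho(b)$ to $\tilde b=v\tilde av^{-1}$. The word $w^m$, evaluated at
$\tilde a,\tilde b$, differs from $v$ by a central element. So
$\tilde a,\tilde b$ satisfy (\ref{pres}) and define a lift $\tilde\rho$ of
$\rho$.

The element $c=\tilde a^n$ is central. Hence
$g\mapsto\tilde\rho(g)c^{-e(g)/n}$ is a homomorphism on $e^{-1}(n\Z)$. It
kills every conjugate of $a^n$ but does not kill $ab^{-1}$. By (\ref{cover})
it induces a non-trivial homomorphism $\pi_1(\Sigma_n(K))\to\tPSL$.
\end{proof}

\section{Hyperbolic Triangles}\label{plane}

We use two textbook facts about the hyperbolic plane; see
\cite[Chapter 7]{Be83}.

\begin{enumerate}
\item[(A)] Let $r_1,r_2$ be the reflections in two lines through a point $p$.
Then $r_2r_1$ is the rotation about $p$ through twice the directed angle from
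the first line to the second. In particular, $r_1$ conjugates every rotation
about $p$ to its inverse.

\item[(B)] If a right triangle has legs $d$ and $h$, opposite to the angles
$\gamma$ and $\varphi$ respectively, then
\[
\cos\gamma=\cosh d\,\sin\varphi,\qquad \tan\gamma=\frac{\tanh d}{\sinh h}.
\]
Given $d>0$ and $\varphi\in(0,\pi/2)$, such a triangle exists if and only if
$\cosh d\,\sin\varphi<1$.
\end{enumerate}

\section{A Representation from a Triangle}\label{construction}

Draw a hyperbolic line $\ell$ horizontally, and label its points $p_s$ by
arclength $s$, increasing to the right. Let $t>0$, and take an isosceles
triangle with base $p_{-Nt}\,p_{Nt}$ and apex $O$ above $\ell$, as in Figure
\ref{fig}. Let $\varphi$ be its base angle, and put
$\gamma=\angle p_0Op_{Nt}$ and $\psi=\angle p_0Op_t$. Then
$0<\psi<\gamma<\pi/2$. Applying (B) to the right triangles $Op_0p_{Nt}$ and
$Op_0p_t$, which share a leg, gives
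\begin{equation}\label{trig}
\cos\gamma=\cosh(Nt)\sin\varphi,\qquad
\tan\psi=\frac{\tanh t}{\tanh(Nt)}\,\tan\gamma.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-4.5,0)--(4.5,0) node[right]{$\ell$};
\draw[thick] (-3.6,0)--(0,3)--(3.6,0)--cycle;
\draw[dotted] (0,3)--(0,0);
\draw[dashed] (-1.2,0)--(0,3)--(1.2,0);
\node[above] at (0,3) {$O$};
\node[below] at (-3.6,0) {$p_{-Nt}$};
\node[below] at (-1.2,0) {$p_{-t}$};
\node[below] at (0,0) {$p_0$};
\node[below] at (1.2,0) {$p_t$};
\node[below] at (3.6,0) {$p_{Nt}$};
\draw (-3,0) arc (0:39.8:0.6);
\node at (-2.78,0.28) {$\varphi$};
\draw (3,0) arc (180:140.2:0.6);
\node at (2.78,0.28) {$\varphi$};
\draw (0,2.35) arc (-90:-39.8:0.65);
\node at (0.54,2.26) {$\gamma$};
\draw (0,1.5) arc (-90:-68.2:1.5);
\node at (0.33,1.25) {$\psi$};
\node at (-2.15,1.7) {$r_-$};
\node at (2.15,1.7) {$r_+$};
\end{tikzpicture}
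\caption{A schematic picture of the triangle for $N=3$.}
\label{fig}
\end{figure}

Let $T$ be the translation along $\ell$ taking $p_s$ to $p_{s+2t}$, and let
$R$ be the counterclockwise rotation through $2\varphi$ about $p_{Nt}$.

\begin{proposition}\label{triangle}
Suppose that
\[
2m\gamma-\psi\in\pi\Z\qquad\text{and}\qquad \cosh t\,\cos\varphi=\cos(\pi/n).
\]
Then $\rho(a)=TR$, $\rho(b)=T^{-1}R$ defines a representation of $G$ with
$\rho(a)^n=1$ and $\rho(a)\neq\rho(b)$.
\end{proposition}

\begin{proof}
Let $r$ be the reflection in $\ell$, and let $r_\pm$ be the reflection in the
line $Op_{\pm Nt}$. By (A) we have $R=rr_+$. Likewise $T^{-N}RT^N=r_-r$, since
both are the counterclockwise rotation through $2\varphi$ about $p_{-Nt}$. Our
assignment sends $ab^{-1}$ to $T^2$, so it sends
$w=(ba^{-1})^kb\cdot(ab^{-1})^ka$ to
\[
W=T^{-N}R\cdot T^NR=(r_-r)(rr_+)=r_-r_+.
\]
Thus $W$ is the clockwise rotation through $4\gamma$ about $O$, and
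$rWr=rr_-r_+r=RW^{-1}R^{-1}$.

The first hypothesis says that $4m\gamma\equiv2\psi\pmod{2\pi}$, so $W^m$
carries $p_t$ to $p_{-t}$. Hence $TW^m$ fixes $p_t$. It is therefore a
rotation about a point of $\ell$, and $r$ conjugates it to its inverse. Since
$r$ commutes with $T$, we obtain
\[
W^{-m}T^{-1}=r(TW^m)r=T(rWr)^m=TRW^{-m}R^{-1}.
\]
This rearranges to $W^m(TR)=(T^{-1}R)W^m$, which is the relation in
(\ref{pres}). So $\rho$ is a representation, and $\rho(a)\neq\rho(b)$ because
$T^2\neq1$.

Finally, use the upper half-plane model with $\ell$ the upward imaginary axis
and $p_{Nt}=i$. Then $TR$ is represented by
\[
\begin{bmatrix}e^t&0\\0&e^{-t}\end{bmatrix}
\begin{bmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{bmatrix},
\]
which has trace $2\cosh t\cos\varphi=2\cos(\pi/n)$. Its eigenvalues are
$e^{\pm i\pi/n}$, so $\rho(a)^n=1$ in $\PSL$.
\end{proof}

\section{Angles and Left-Orderable Covers}\label{finding}

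We now impose the second hypothesis of Proposition \ref{triangle}, and let the
triangle grow from a point until its apex reaches infinity.

\begin{proof}[Proof of Theorem \ref{angle}]
For $t\geq 0$, define $\varphi\in(0,\pi/2)$ by
$\cosh t\cos\varphi=\cos(\pi/n)$. Then $\varphi$ increases with $t$, starting
from $\pi/n$. So $\cosh(Nt)\sin\varphi$ increases from $\sin(\pi/n)<1$ to
infinity, and equals $1$ at a unique $t_1>0$. By (B), the triangle of Section
\ref{construction} exists for each $t\in(0,t_1)$. By (\ref{trig}), its angles
$\gamma$ and $\psi$ are continuous in $t$, and
\[
(\gamma,\psi)\to(\theta,\delta)\ \text{ as } t\to0,\qquad
(\gamma,\psi)\to(0,0)\ \text{ as } t\to t_1.
\]
Since $|2m\theta-\delta|>\pi$, there is a $t\in(0,t_1)$ with
$|2m\gamma-\psi|=\pi$. Now apply Propositions \ref{triangle} and
\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
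We have $0<\delta<\theta$, so
\[
|2m\theta-\delta|>
\begin{cases}
2|m|\theta&\text{if } m<0,\\
(2m-1)\theta&\text{if } m>0.
\end{cases}
\]
The angle $\theta$ increases with $n$, and equals $\pi/6$, $\pi/4$, $\pi/3$
for $n=3,4,6$ respectively. The right-hand side is therefore at least $\pi$ in
cases (1), (2), (4) and (5), and in case (3) when $n\geq6$.

This leaves $m=2$, $n=5$. Here $\theta=3\pi/10<\pi/3$ and $2k+1\geq3$, so
$\tan\delta<\sqrt3/3$. Thus $\delta<\pi/6$, and
$4\theta-\delta>6\pi/5-\pi/6>\pi$. So Theorem \ref{angle} applies in every
case.
\end{proof}

\section{Covers That Are Not Left-Orderable}\label{sharp}

The double branched cover of a two-bridge knot is a lens space
\cite[Chapter 12]{BZ03}. Its group is finite, so $\Sigma_2(K)$ is not
left-orderable. This gives necessity in cases (1) and (5). The next
proposition gives it in case (2), and so completes the proof of Theorem
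\ref{main}.

\begin{proposition}[a special case of \cite{Ba19}]
If $m=-2$, then $\Sigma_3(K)$ is not left-orderable.
\end{proposition}

\begin{proof}
We work in $\Gamma=G/\langle\!\langle a^3\rangle\!\rangle$, which has the
defining relations $a^3=b^3=1$ and $aw^2=w^2b$. By (\ref{cover}), the group
$H=\pi_1(\Sigma_3(K))$ is the kernel of the map $\Gamma\to\Z/3$ induced by
$e$. Define elements of $H$ by
\begin{gather*}
x=a^{-1}b,\qquad y=ba^{-1},\qquad z=aba,\\
P=x^{k+1}y^{-k},\qquad Q=y^{k+1}z^{-k},\qquad S=z^{k+1}x^{-k}.
\end{gather*}
Then $xyz=a^{-1}b^3a=1$ and $PQS=x^k(xyz)x^{-k}=1$. The automorphism
$\tau(u)=aua^{-1}$ acts by $x\mapsto y\mapsto z\mapsto x$, and hence by
$P\mapsto Q\mapsto S\mapsto P$.

We have $w=y^{k+1}a^2x^{-k}=Qa^{-1}$, so $w^2=QPa$. Since $ab=za^2$, the
relation $aw^2=w^2b$ and its image under $\tau^{-1}$ become
\[
SQ=QPz,\qquad QP=PSy.
\]
Put $g=Py^{-1}=x^{k+1}y^{-k-1}$. The second relation says that $PS=Qg$.
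Substituting $z=Sx^kz^{-k}$ in the first then gives $SQ=Q^2gx^kz^{-k}$. Using
$P^{-1}=QS$, we find
\[
g^{-1}=S^{-1}P^{-1}Q=S^{-1}Q\cdot SQ=S^{-1}Q^3gx^kz^{-k}.
\]
Written out, this is the identity
\begin{equation}\label{positive}
g\;x^kz^{-k-1}\,\bigl(y^{k+1}z^{-k}\bigr)^3\,g\;x^kz^{-k}=1.
\end{equation}

We need one more symmetry. The substitution $a\mapsto b^{-1}$,
$b\mapsto a^{-1}$ sends $w$ to $w^{-1}$, so it respects the relations of
$\Gamma$. It defines an involution $\sigma$ of $\Gamma$ which preserves $H$
and exchanges $x$ and $y$. In particular $\sigma(g)=g^{-1}$.

Now suppose that $H$ is non-trivial and has a left order. Then $x\neq1$, since
otherwise $a=b$ and $H$ is trivial. So none of the conjugates $x,y,z$ is
trivial, and two of them lie on the same side of $1$. After pulling the order
back by a power of $\tau$, and reversing it if necessary, we may assume that
$x>1$ and $y>1$. After pulling it back by $\sigma$ if necessary, we may also
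assume that $g\geq1$. Then $z^{-1}=xy>1$ as well. The left side of
(\ref{positive}) is now a product of elements $\geq1$, some of which are $>1$.
It is therefore $>1$, a contradiction.
\end{proof}

\begin{thebibliography}{BGW13}

\bibitem[Ba19]{Ba19} I.~Ba, \emph{L-spaces, left-orderability and two-bridge
knots}, J. Knot Theory Ramifications \textbf{28} (2019); arXiv:1801.02692.

\bibitem[Be83]{Be83} A.~F. Beardon, \emph{The Geometry of Discrete Groups},
Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[BGW13]{BGW13} S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On
L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356}
(2013), 1213--1245.

\bibitem[BRW05]{BRW05} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable
3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem[BZ03]{BZ03} G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed.,
de Gruyter, 2003.

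\bibitem[DPT05]{DPT05} M.~D\k{a}bkowski, J.~Przytycki and A.~Togha,
\emph{Non-left-orderable 3-manifold groups}, Canad. Math. Bull. \textbf{48}
(2005), 32--40.

\bibitem[DR22]{DR22} N.~M. Dunfield and J.~Rasmussen, \emph{A unified
Casson--Lin invariant for the real forms of $SL(2)$}, arXiv:2209.03382.

\bibitem[FK91]{FK91} C.~Frohman and E.~Klassen, \emph{Deforming
representations of knot groups in $SU(2)$}, Comment. Math. Helv. \textbf{66}
(1991), 340--361.

\bibitem[Go17]{Go17} C.~McA. Gordon, \emph{Riley's conjecture on
$SL(2,\mathbb{R})$ representations of 2-bridge knots}, J. Knot Theory
Ramifications \textbf{26} (2017), 1740003.

\bibitem[HS04]{HS04} J.~Hoste and P.~Shanahan, \emph{A formula for the
A-polynomial of twist knots}, J. Knot Theory Ramifications \textbf{13} (2004),
193--209.

\bibitem[Hu15]{Hu15} Y.~Hu, \emph{Left-orderability and cyclic branched
coverings}, Algebr. Geom. Topol. \textbf{15} (2015), 399--413.

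\bibitem[Kh03]{Kh03} V.~T. Khoi, \emph{A cut-and-paste method for computing
the Seifert volumes}, Math. Ann. \textbf{326} (2003), 759--801.

\bibitem[MT20]{MT20} B.~Meyer and A.~T. Tran, \emph{Left orderability of
cyclic branched covers of rational knots $C(2n+1,2m,2)$}, arXiv:2011.11623.

\bibitem[MT14]{MT14} T.~Morifuji and A.~T. Tran, \emph{Twisted Alexander
polynomials of 2-bridge knots for parabolic representations}, Pacific J. Math.
\textbf{269} (2014), 433--451.

\bibitem[Pl84]{Pl84} S.~P. Plotnick, \emph{Finite group actions and
nonseparating 2-spheres}, Proc. Amer. Math. Soc. \textbf{90} (1984), 430--432.

\bibitem[Ril84]{Ril84} R.~Riley, \emph{Nonabelian representations of 2-bridge
knot groups}, Quart. J. Math. Oxford \textbf{35} (1984), 191--208.

\bibitem[Tr15]{Tr15} A.~T. Tran, \emph{On left-orderability and cyclic
branched coverings}, J. Math. Soc. Japan \textbf{67} (2015); arXiv:1311.4262.

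\bibitem[Tu20]{Tu20} H.~Turner, \emph{Left-orderability, branched covers and
double twist knots}, arXiv:2002.10611.

\end{thebibliography}

\end{document}
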